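\documentclass[11pt,a4paper]{article}
\usepackage{geometry,parskip,amsmath,amssymb,amsthm,stmaryrd,enumerate,esint,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\tilde{\mathcal M}}
\newcommand{\tR}{\tilde{\mathcal R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
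\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Scaling of the elastic energy of small balls for maps between manifolds with arbitrary order of contact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A body whose metric does not fit the surrounding space stores elastic energy in every configuration. For small balls this energy was expanded formally in \cite{aharoni}. Its leading term was established by Maor and Shachar \cite{MS} for Euclidean targets, and by Kr\"omer and M\"uller \cite{KM} for curved ones.

To state the latter result, let $(\M,g)$ and $(\tM,\tilde g)$ be smooth, connected, oriented Riemannian manifolds of dimension $n\ge2$, with curvature tensors $\mathcal R$ and $\tR$. We always assume that $\tM$ is complete. Fix $p\in\M$, identify $T_p\M$ with $\R^n$ by a positively oriented orthonormal basis, and let $B\subset\R^n$ be the unit ball. For $u\in W^{1,2}(B_h(p);\tM)$ set
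\[
E_h(u):=\fint_{B_h(p)}\dist^2(du,SO(g,\tilde g))\,d\Vol_g .
\]
Here $SO(g,\tilde g)$ denotes the orientation preserving isometries between the tangent spaces, and all tensors carry the Frobenius norm.

Let $\cF$ be the manifold of \emph{frames} $z=(q,Q)$, where $q\in\tM$ and $Q\in SO(T_p\M,T_q\tM)$. For $j\ge0$ define
\begin{equation}\label{eq:AB}
\cA_j(z):=\nabla^j\mathcal R(p)-Q^*\nabla^j\tR(q),\qquad
\cB_j(z)(x)Y:=\frac{j+1}{(j+3)!}\,\cA_j(z)(x,\dots,x;x,Y,x).
\end{equation}
The first $j$ arguments are the directions of differentiation. Thus $\cB_j(z)$ is a symmetric matrix field, homogeneous of degree $j+2$, and $\cB_j(z)(x)x=0$. For a symmetric matrix field $S$ on $B$ put
\begin{equation}\label{eq:seminorm}
\sn{S}^2:=\min_{f\in W^{1,2}(B;\R^n)}\fint_B|\sym Df-S|^2\,dx .
\end{equation}

\begin{theorem}[\cite{KM}, Thm.~1.2]\label{th:KM}
If $\tM$ is compact, then
\[
\lim_{h\to0}h^{-4}\inf E_h=\min_{z\in\cF}\,\sn{\cB_0(z)}^2 .
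\]
\end{theorem}

In \cite[Cor.~5.2]{KM} this is extended to targets with positive injectivity radius whose metric is uniformly bounded in $C^3$ in normal coordinates.

Theorem~\ref{th:KM} determines the size of the energy only if no frame matches the two curvature tensors. This excludes open sets of data. For surfaces, for instance, the limit is zero whenever the Gauss curvature at $p$ lies between the extreme curvatures of $\tM$. We determine the minimal energy up to a factor $1+\cO(h^2)$ in all cases, however small it is. Moreover, our estimates depend on the target only through
\[
\Lambda_k:=\max_{j\le k}\,\sup_{\tM}|\nabla^j\tR| ,
\]
and not on its injectivity radius.

Call $u\in W^{1,2}(B_h(p);\tM)$ \emph{admissible} if $\operatorname{ess\,inf}\,\inj(u(\cdot))>0$, and let
\[
\cE(h):=\inf\{E_h(u):u\text{ admissible}\}.
\]
Bounded maps are always admissible. If $\tM$ is compact or has positive injectivity radius, as in \cite{KM}, then every Sobolev map is admissible and $\cE(h)=\inf E_h$.

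We compare $\cE(h)$ with two linear problems. Write the metrics in rescaled normal coordinates as matrices,
\[
G(x):=(\exp_p^*g)(hx),\qquad \tilde G(x):=((\exp_q\circ\, Q)^*\tilde g)(hx),\qquad \sigma=\sigma_{h,z}:=\tfrac12(G-\tilde G).
\]
Let $\cK$ be the space of affine maps of $\R^n$ with skew-symmetric gradient. Let $\cV$ consist of the maps in $W^{1,2}(B;\R^n)$ which are $L^2$-orthogonal to $\cK$. With $\cL_v$ denoting the Lie derivative, set
\[
\cE_{\rm lin}(h):=\inf_{z\in\cF}\,\min_{v\in\cV}\fint_B\big|\tfrac12\cL_vG-\sigma_{h,z}\big|^2dx,
\qquad
\cD_k(h):=\inf_{z\in\cF}\Big\llbracket\sum_{j=0}^kh^{j+2}\cB_j(z)\Big\rrbracket .
\]

\begin{theorem}\label{th:main}
The following estimates hold for $0<h<h_0$.
\begin{enumerate}[(i)]
\item If $\Lambda_{3n+9}<\infty$, then
\[
(1-Ch^2)\,\cE_{\rm lin}(h)\le\cE(h)\le(1+Ch^2)\,\cE_{\rm lin}(h).
\]
\item If $k\ge0$ and $\Lambda_{k+1}<\infty$, then
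\[
\big|\sqrt{\cE(h)}-\cD_k(h)\big|\le C\big(h^2\,\cD_k(h)+h^{k+3}\big).
\]
\end{enumerate}
The constants $C$ and $h_0>0$ depend only on $(\M,g,p)$ and on a bound for $\Lambda_{3n+9}$ in (i), or on $k$ and a bound for $\Lambda_{k+1}$ in (ii).
\end{theorem}

The case $k=0$ of (ii) contains Theorem~\ref{th:KM} and its noncompact version, with a rate of convergence. To describe the consequences for larger $k$, define the \emph{order of contact}
\[
m:=\inf\Big\{k\ge0:\ \inf_{z\in\cF}\sum_{j=0}^k|\cA_j(z)|>0\Big\}\in\{0,1,\dots,\infty\}.
\]
For compact $\tM$ and finite $m$, some frame matches the derivatives of curvature of all orders below $m$, and no frame matches those of all orders up to $m$.

\begin{theorem}\label{th:scaling}
Suppose that $\Lambda_k<\infty$ for all $k$, as is the case if $\tM$ is compact.
\begin{enumerate}[(i)]
\item If $m<\infty$, then $ch^{2m+4}\le\cE(h)\le Ch^{2m+4}$ for small $h$, with $c>0$, and
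\begin{equation}\label{eq:leading}
\frac{\cE(h)}{h^{2m+4}}=\inf_{z\in\cF}\Big\llbracket\sum_{j=0}^mh^{j-m}\cB_j(z)\Big\rrbracket^2+\cO(h).
\end{equation}
If $m=\infty$, then $\cE(h)=\cO(h^k)$ for every $k$.
\item If $m=0$, then $h^{-4}\cE(h)=\inf_z\sn{\cB_0(z)}^2+\cO(h^2)$. If $m=1$, then $h^{-6}\cE(h)$ converges, and for compact $\tM$ the limit is $\min\{\sn{\cB_1(z)}^2:\cA_0(z)=0\}$.
\item If $m<\infty$ and $(\tM,\tilde g)$ is compact and real analytic, then $h^{-2m-4}\cE(h)$ converges.
\item For all integers $n\ge2$ and $m\ge2$ there is a smooth metric on the $n$-torus which has order of contact $m$ with $\M=\R^n$, and for which $h^{-2m-4}\cE(h)$ does not converge.
\end{enumerate}
\end{theorem}

Thus the analogue of Theorem~\ref{th:KM} holds for all smooth compact targets exactly at the orders $h^4$ and $h^6$. We compute both coefficients in closed form. For the first, let $\Ric$ and $s$ be the Ricci and scalar contractions of $\cA_0$. Then
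\begin{equation}\label{eq:explicit0}
\sn{\cB_0}^2=\frac1{24(n+2)(n+4)}\Big(|\cA_0|^2-\frac{4\,|\Ric|^2}{n+4}+\frac{2s^2}{(n+2)(n+4)}\Big).
\end{equation}

For noncompact targets neither of the two remaining assumptions can simply be dropped, even at order $h^4$. A bound on the curvature alone does not suffice if $n\ge3$. If $n\ge4$, there are complete hyperbolic targets for which non-admissible maps lower the coefficient of $h^4$. We leave open whether non-admissible maps can have this effect for $n=2,3$.

The closest precedent for Theorem~\ref{th:scaling}(i) is Lewicka's hierarchy of even powers for prestrained films in Euclidean space \cite{Lew}. In a Euclidean target all frames are equivalent. In a curved target the best frame moves with $h$, because a mismatch of size $h^{m-j}$ in $\nabla^j\mathcal R$ can offset part of the mismatch in $\nabla^m\mathcal R$. This effect underlies part (iv). The functional in $\cE_{\rm lin}$ has the form of the $\Gamma$-limit found by Kupferman and Maor \cite{KuM} for body metrics which converge to the ambient metric. For compact targets, geodesic tubes are treated at order $h^4$ in \cite{KMrods}, and almost isometric maps are approximated by uniformly regular ones in \cite{CDM}.

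As in \cite{KM}, the proof starts from Lipschitz approximation and the rigidity estimate of \cite{FJM}. There are two further difficulties. First, the Lipschitz approximation in \cite{KMS,KM} projects from $\R^N$ onto $\tM$, and its constants depend on the embedding. We instead lift $u$ to a tangent space along line segments. Secondly, all errors must be small compared with an energy which may decay faster than any power of $h$. We achieve this by choosing the frame so that the displacement lies exactly in $\cV$, and by testing the strain against the optimal stress of the linear problem.

Section~\ref{se:prelim} collects the expansions we need. The lifting is constructed in Section~\ref{se:lifting}. Theorems~\ref{th:main} and~\ref{th:scaling} are proved in Sections~\ref{se:linear} and~\ref{se:energy}. Section~\ref{se:constants} contains the explicit constants, and Section~\ref{se:noncompact} the two noncompact examples.

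\section{Preliminaries}\label{se:prelim}

We use the convention $\mathcal R(U,V,W)=\nabla_U\nabla_VW-\nabla_V\nabla_UW-\nabla_{[U,V]}W$ and write $\|f\|^2=\fint_B|f|^2dx$. Throughout, $h$ is small and constants are independent of $h$, $z$ and $u$.

\subsection*{Sobolev maps}

We embed $\tM$ isometrically as a closed subset of some $\R^N$, see \cite{OM}. Then $W^{1,2}(B;\tM)$ consists of the maps in $W^{1,2}(B;\R^N)$ with values in $\tM$ a.e. A Borel function $\beta\ge0$ is called an \emph{upper gradient} of $u:B\to\tM$ if, on every segment $I$ with $\int_I\beta<\infty$, the curve $u|_I$ is continuous and has length at most $\int_I\beta$.

If $u\in W^{1,2}$ takes values a.e.\ in a closed set $K\subset\tM$, then it has a representative $B\to K$ with upper gradients arbitrarily close to $|Du|$ in $L^2$. This is Fuglede's argument, see \cite{HKST}. Take smooth $\R^N$-valued maps $u_i$ with $F:=\sum_i(|u_i-u|+|Du_i-Du|)\in L^2$. They converge in $W^{1,1}$, hence uniformly, on each segment on which $|Du|+F$ is integrable. Redefine $u$ as $\lim u_i$ wherever this limit exists and lies in $K$. Then $|Du|+\eta F$ is an upper gradient for all $\eta>0$. We apply this to the closed sets $K=\{\inj\ge\iota\}$.

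\subsection*{The metric in normal coordinates}

For fixed $x$ we have $G(x)=J(1)^TJ(1)$, where
\begin{equation}\label{eq:jacobi}
J''(t)=\mathsf R(t)J(t),\qquad J(0)=0,\qquad J'(0)=\Id .
\end{equation}
Here $\mathsf R(t)$ is the matrix of $h^2\mathcal R(x,\cdot,x)$ at $\exp_p(thx)$ in the radially parallel frame. The same holds for $\tilde G$.

If $\Lambda_k<\infty$, the components of $\tR$ in that frame are uniformly bounded in $C^k$ on a fixed ball in $T_q\tM$; compare \cite{Eich}. This follows by induction. Their first derivatives are expressed by $\nabla\tR$, $\tR$, the coframe and the connection form, and the last two solve linear radial ODEs whose coefficients are given by $\tR$. Differentiating \eqref{eq:jacobi} in $x$, we obtain for each fixed $r$
\begin{equation}\label{eq:Gbounds}
\|G-\Id\|_{C^k(B_r(0))}+\|\tilde G-\Id\|_{C^k(B_r(0))}\le Ch^2 .
\end{equation}
Injectivity of $\exp_q$ is not needed here. The Gauss lemma gives
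\begin{equation}\label{eq:gauss}
G(x)x=x,\qquad \sigma(x)x=0 .
\end{equation}

\begin{lemma}\label{le:jets}
Let $\Lambda_{k+1}<\infty$ and $S=\sum_{j\le k}h^{j+2}\cB_j(z)$. Then
\begin{equation}\label{eq:sigmaS}
\|\sigma-S\|_{L^\infty(B)}\le C\big(h^2\|S\|_{L^\infty(B)}+h^{k+3}\big).
\end{equation}
Moreover, $\sum_{j\le k}|\cA_j(z)|\le C\sum_{j\le k}\|\cB_j(z)\|$.
\end{lemma}

\begin{proof}
Taylor expansion along the two geodesics yields
\[
\Delta(t):=\mathsf R(t)-\tilde{\mathsf R}(t)=\sum_{j\le k}(j+2)(j+3)\,t^jh^{j+2}\cB_j(z)(x)+\cO(h^{k+3}).
\]
We have $(J-\tilde J)''=\Delta J+\tilde{\mathsf R}(J-\tilde J)$, and both $J$ and $\tilde J$ equal $t\Id+\cO(h^2)$. Hence $J(1)-\tilde J(1)$, and with it $\sigma(x)$, equals $\int_0^1t(1-t)\Delta(t)\,dt+\cO(h^2\sup|\Delta|)$. This gives \eqref{eq:sigmaS}.

By \eqref{eq:jacobi}, the Taylor coefficients of a metric in normal coordinates up to order $k+2$ are universal polynomials in the coefficients of $\nabla^j\mathcal R(x,\dots,x;x,\cdot,x)$, $j\le k$. In turn, the tensors $\nabla^j\mathcal R$ at the origin, $j\le k$, are universal polynomials in these Taylor coefficients. The last assertion follows because polynomials are Lipschitz on bounded sets.
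\end{proof}

\subsection*{Polynomial strains}

The seminorm \eqref{eq:seminorm} can be written as $\sn S=\|\Pi S\|$, where $\Pi$ is the orthogonal projection onto the complement of the symmetric gradients. It is invariant under the natural action of $O(n)$. In particular, even and odd fields are orthogonal for the associated scalar product.

\begin{lemma}\label{le:poly}
If $S$ is a polynomial of degree at most $d$, then the minimizer $f\in\cV$ in \eqref{eq:seminorm} is a polynomial of degree at most $d+1$. If in addition $S(x)x=0$, then
\[
\|S\|_{L^\infty(B)}+\|f\|_{C^1(B)}\le C(n,d)\,\sn S .
\]
\end{lemma}

\begin{proof}
We use the dimension count familiar from the Dirichlet problem on a ball. Let $P_d$ be the space of $\R^n$-valued polynomials of degree at most $d$. Consider the map
\[
P_{d+1}\to P_{d-1}\times P_{d+1}|_{\partial B},\qquad f\mapsto\big(\Div\sym Df,\ (\sym Df)x|_{\partial B}\big).
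\]
The two spaces have equal dimension, since restriction to $\partial B$ has kernel $(1-|x|^2)P_{d-1}$. Integration by parts shows that the map has kernel $\cK$, and that each pair $(b,t)$ in its range satisfies $\int_Bb\cdot r=\int_{\partial B}t\cdot r$ for all $r\in\cK$. These $\dim\cK$ conditions are independent, so they characterize the range. The pair $(\Div S,Sx)$ satisfies them. Hence the Euler--Lagrange equation has a solution in $P_{d+1}$.

By finite dimensionality it remains to show that $S=\sym Df$ and $Sx=0$ imply $S=0$. We may assume that $S$ and $f$ are homogeneous of degrees $d\ge1$ and $d+1$. Then $0=x\cdot Sx=(d+1)\,x\cdot f$, and so $0=2Sx=\nabla(x\cdot f)+d\cdot f$ gives $f=0$.
\end{proof}

Call $S$ \emph{planar} if it depends only on $(x_1,x_2)$ and vanishes outside the upper left $2\times2$ block. By Saint-Venant's criterion, $\sn S$ then depends only on
\[
\inc S:=\partial_2^2S_{11}-2\partial_1\partial_2S_{12}+\partial_1^2S_{22}.
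\]
Suppose that $\M$ and $\tM$ are surfaces with Gauss curvatures $K$ and $\tilde K$, or products of surfaces with flat factors, and that $Q$ respects the splitting. Put $\kappa_j:=\nabla^jK(p)-Q^*\nabla^j\tilde K(q)$ and $x^\perp:=(-x_2,x_1,0,\dots,0)$. Then
\begin{equation}\label{eq:planar}
\cB_j=-\frac{j+1}{(j+3)!}\,\kappa_j(x,\dots,x)\,x^\perp\otimes x^\perp,\qquad \inc\cB_j=-\frac1{j!}\,\kappa_j(x,\dots,x).
\end{equation}

\subsection*{The energy density}

For $z=(q,Q)$ and a Lipschitz map $v:B\to\R^n$ with $|v|+|Dv|\le L$, define an admissible map by
\[
u_{z,v}(\exp_phx):=\exp_q\big(hQ(x+v(x))\big).
\]
The distance of its differential from $SO(g,\tilde g)$ at $\exp_phx$ is
\[
\delta_v(x):=\dist(F(x),SO(n)),\qquad F:=\tilde G^{1/2}(x+v)\,(\Id+Dv)\,G^{-1/2}(x).
\]
By \eqref{eq:Gbounds} we have $E_h(u_{z,v})=(1+\cO(h^2))\|\delta_v\|^2$.

\begin{lemma}\label{le:density}
If $\Lambda_1<\infty$, then, pointwise and with constants depending on $L$,
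\begin{align}
F&=\Id+Dv-\sigma+\cO\big(h^2(|v|+|Dv|+|\sigma|)\big),\label{eq:F}\\
\delta_v&=|\sym Dv-\sigma|+\cO\big(h^2(|v|+|Dv|+|\sigma|)+|Dv|^2\big).\label{eq:flat}
\end{align}
If $\Lambda_2<\infty$, then also
\begin{equation}\label{eq:curved}
\delta_v=(1+\cO(h^2))\,\big|\tfrac12\cL_vG-\sigma\big|+\cO\big(|v|^2+|Dv|^2+\|\sigma\|_{C^1(B)}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Gbounds} we have $\tilde G^{1/2}(x+v)=\tilde G^{1/2}(x)+\cO(h^2|v|)$ and $\tilde G^{1/2}-G^{1/2}=-\sigma+\cO(h^2|\sigma|)$. This gives \eqref{eq:F}. Up to an error $\cO(|F-\Id|^2)$, the distance $\dist(F,SO(n))$ equals both $|\sym F-\Id|$ and $\frac12|F^TF-\Id|$. The first expression gives \eqref{eq:flat}.

For the second, let $w(x)=x+v(x)$. Then $F^TF-\Id=G^{-1/2}(w^*\tilde G-G)G^{-1/2}$ and
\[
w^*\tilde G-G=-2\sigma+\cL_v\tilde G+\cO(|v|^2+|Dv|^2).
\]
Since $\cL_v\tilde G=\cL_vG-2\cL_v\sigma$ and $|\cL_v\sigma|\le C\|\sigma\|_{C^1}(|v|+|Dv|)$, we obtain \eqref{eq:curved}.
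\end{proof}

\section{Lipschitz approximation by lifting}\label{se:lifting}

In this section we show that an admissible map factors through an exponential map outside a small set. The constants do not depend on the number $\iota$ below.

\begin{proposition}\label{pr:lift}
Let $\Lambda_0<\infty$. There are $\lambda_0=\lambda_0(n,\Lambda_0)>0$ and $C=C(n)$ with the following property. Let $\iota>0$, let $u:B\to\{\inj\ge\iota\}$ have an upper gradient $\beta\in L^2(B)$, and let $0<\lambda\le\lambda_0$. Then there are $q\in\tM$ and $W:B\to T_q\tM$ such that
\[
\fint_BW\,dx=0,\qquad \Lip W\le C\lambda,\qquad
\big|\{u\ne\exp_q\circ\, W\}\big|\le\frac C{\lambda^2}\int_{\{\beta>\lambda\}}\beta^2\,dx .
\]
\end{proposition}

We first recall Klingenberg's argument for lifting short homotopies. By Rauch's theorem there is $\rho=\rho(n,\Lambda_0)>0$ such that
\[
\tfrac12|\xi|\le|d\exp_q(y)\xi|\le2|\xi|\qquad\text{for all }q\in\tM,\ |y|\le\rho .
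\]
Set $\ell:=\rho/20$. A curve of length at most $4\ell$ which starts at $\exp_qy$, with $|y|\le\rho/2$, has a unique lift to $B_\rho(0)\subset T_q\tM$ starting at $y$. The lift is at most twice as long as the curve. Homotopies of such curves with fixed initial point lift as well.

Call a loop of length at most $\ell$ \emph{trivial} if it is the image under some $\exp_q$ of a closed curve in $B_\rho(0)$. We use three facts.
\begin{enumerate}[(T1)]
\item Every lift of a trivial loop, under any $\exp_{q'}$ and with initial point in $\overline B_{\rho/2}(0)$, is closed. Indeed, contract the given closed curve linearly to the base point. Its image is a homotopy through loops of length at most $4\ell$, and this homotopy lifts.
\item Let three arcs have the same endpoints, and let each pair form a loop of length at most $\ell$. If two of the loops are trivial, then so is the third. This follows from (T1) by lifting the arcs from their common initial point.
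\item A loop of length less than $\min(\ell,\iota)$ in $\{\inj\ge\iota\}$ is trivial.
\end{enumerate}

The next lemma iterates the slicing argument of the Courant--Lebesgue lemma. It relies on the scale invariance of the Dirichlet integral in two dimensions.

\begin{lemma}\label{le:square}
Let $V:[0,1]^2\to\{\inj\ge\iota\}$, and let $k$ be an upper gradient of $V$ along horizontal and vertical segments. Assume that $\int_Ik\le\ell/4$ for each side $I$ of the square, and that $\int_{[0,1]^2}k^2\le(\ell/12)^2$. Then the boundary loop of $V$ is trivial.
\end{lemma}

\begin{proof}
Suppose not. Starting with the square, we construct nested rectangles $P_i$ whose boundary loops are not trivial and whose sides satisfy $\int k\le\ell/4$. Let $P_i$ have side lengths $a\ge b$. By Fubini's theorem there is a cut $I_i$, parallel to the shorter side and in the middle third of $P_i$, with
\[
\int_{I_i}k\le\frac3a\int_{P_i}k\le3\Big(\int_{P_i}k^2\Big)^{1/2}\le\frac\ell4 .
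\]
By (T2), one of the two pieces has a boundary loop which is not trivial. We take it as $P_{i+1}$. The diameters of the $P_i$ tend to zero, and so $\int_{I_i}k\to0$.

The left side of $P_{i+1}$ either equals $I_i$ or is contained in the left side of $P_i$. If the first case occurs infinitely often, the integral of $k$ over the left side tends to zero. Otherwise the left sides eventually shrink within a fixed segment on which $k$ is integrable, and the conclusion is the same. This applies to all four sides. So the lengths of the boundary loops tend to zero, which contradicts (T3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lift}]
\emph{Step 1: Radial lift.} Let $f:=\beta^21_{\{\beta>\lambda\}}$, so that $\beta^2\le\lambda^2+f$. For $x_0,x\in B$ put
\[
H(x):=\int_0^1f((1-s)x_0+sx)\,ds .
\]
Since $\max(s,1-s)\ge\frac12$, the average of $\int_BH\,dx$ over $x_0\in B$ is at most $2^n\int_Bf$. Fix $x_0$ with $\int_BH\le2^n\int_Bf$. Extend $\Theta:=f+H$ by zero, and let $M\Theta$ be its maximal function. Call $x\in B$ \emph{good} if $\Theta(x)\le\lambda^2$ and $M\Theta(x)\le\lambda^2$. The remaining points have measure at most $C\lambda^{-2}\int_Bf$.

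Let $q_0:=u(x_0)$. Whenever $\int_{[x_0,x]}\beta\le\ell$, let $W_0(x)\in T_{q_0}\tM$ be the endpoint of the lift of $u|_{[x_0,x]}$ which starts at $0$. For small $\lambda_0$ this applies to all good points, and there $|W_0|\le C\lambda$ and $\exp_{q_0}W_0=u$.

Let $x\ne x'$ be good and let $r:=|x-x'|$. The set $B\cap B_r(x)$ has measure at least $cr^n$ and lies in $B_{2r}(x')$. Averaging over this set, we find a point $y$ in it with
\[
\Theta(y)+\int_0^1\Theta(x+t(y-x))\,dt+\int_0^1\Theta(x'+t(y-x'))\,dt\le C\lambda^2 .
\]
Parametrize the triangle $x_0,x,y$ by $\phi(s,t)=(1-s)x_0+s(x+t(y-x))$. Put $V=u\circ\phi$. Put $k=2\beta\circ\phi$ for $s>0$, and $k=0$ for $s=0$. The integrals of $k^2$ over the square and over its sides are at most $C\lambda^2$.

By Lemma~\ref{le:square} the boundary loop is trivial if $\lambda_0$ is small. By (T1), $W_0(x)$ and $W_0(y)$ are therefore joined by a lift of $u|_{[x,y]}$, and $|W_0(x)-W_0(y)|\le C\lambda r$. The same holds for $x'$. Hence $W_0$ is $C\lambda$-Lipschitz on the good set. We extend it from there to a map on $B$, again called $W_0$, with $|W_0|+\Lip W_0\le C_1\lambda$. If there is no good point, we take $W_0=0$.

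\emph{Step 2: Centring.} We use the Riemannian centre of mass \cite{Kar}, as in \cite{KMrods}, but for the metric $\hat g=\exp_{q_0}^*\tilde g$ on $B_\rho(0)$. Its distance $\hat d$ is within a factor $2$ of the Euclidean distance.

Let $|a|\le\rho/2$. Two $\hat g$-geodesics of length at most $\ell/2$ which start at $a$ and have the same endpoint project to a trivial loop. By (T1), their radial lifts to the tangent space at $\exp_{q_0}a$ have the same endpoint, so the geodesics coincide. Thus the exponential map $\widehat\exp_a$ of $\hat g$ is a diffeomorphism on the ball of radius $\ell/2$.

Minimize $a\mapsto\fint_B\hat d^{\,2}(a,W_0(x))\,dx$ over $|a|\le10C_1\lambda$. Comparison with $a=0$ shows that a minimizer $a$ is interior. For small $\lambda_0$ the first variation gives $\fint_B\widehat\exp_a^{-1}W_0\,dx=0$. Set
\[
q:=\exp_{q_0}a,\qquad W:=d\exp_{q_0}(a)\circ\widehat\exp_a^{-1}\circ W_0 .
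\]
Then $W$ has mean zero, $\exp_q\circ\, W=\exp_{q_0}\circ\, W_0$, and $\Lip W\le4C_1\lambda$.
\end{proof}

\section{Rigidity and linearization}\label{se:linear}

We use the rigidity estimate \cite[Thm.~3.1]{FJM}: for each $w\in W^{1,2}(B;\R^n)$ there is $O\in SO(n)$ with $\|Dw-O\|\le C(n)\|\dist(Dw,SO(n))\|$. The point of the next proposition is that \eqref{eq:rigid} involves the difference $\sigma$ of the two metrics, and not their separate deviations from the Euclidean metric.

\begin{proposition}\label{pr:normal}
Let $\Lambda_1<\infty$ and $\eps>0$, and let $u$ be admissible with $E_h(u)\le\eps^2$. Then there are $z\in\cF$, a map $v\in\cV$ with $|v|+|Dv|\le L(n)$, and a set $Z\subset B$ such that
\begin{gather}
|Z|\le C\eps^2,\qquad \|1_{B\setminus Z}\,\delta_v\|\le(1+Ch^2)\,\eps,\label{eq:Z}\\
\|v\|_{W^{1,2}}\le C\big(\eps+\|\sigma_{h,z}\|\big).\label{eq:rigid}
\end{gather}
\end{proposition}

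\begin{proof}
Let $\bar u(x):=u(\exp_phx)$, and let $\delta(x)$ be the value of $\dist(du,SO(g,\tilde g))$ at $\exp_phx$. Then $\|\delta\|\le(1+Ch^2)\eps$ and $|D\bar u|\le2h(\sqrt n+\delta)$. Choose an upper gradient $\beta\ge|D\bar u|$ with $\|\beta-|D\bar u|\|\le h\eps$, and put $\lambda:=4\sqrt n\,h$. On $\{\beta>\lambda\}$ we have
\[
\beta\le2\beta-\lambda\le4h\delta+2(\beta-|D\bar u|).
\]
So Proposition~\ref{pr:lift} gives $q$ and $W$ with $\bar u=\exp_q\circ\, W$ outside a set $Z$ of measure at most $C\eps^2$.

Let $Q\in SO(T_p\M,T_q\tM)$ minimize $\|W-hQx\|$. Set $z:=(q,Q)$, $w:=h^{-1}Q^{-1}W$ and $v(x):=w(x)-x$. Then $v$ has mean zero, and variation of $Q$ shows that $v\in\cV$. Since $\delta_v=\delta$ a.e.\ outside $Z$, we get \eqref{eq:Z}. Since $\delta_v$ is bounded, we also get $\|\delta_v\|\le C\eps$.

Let $O$ be the rotation which the rigidity estimate assigns to $w$. The choice of $Q$ gives $\|w-x\|\le\|w-Ox\|$, and hence $|O-\Id|\le C\|w-Ox\|$. By the Poincar\'e inequality and \eqref{eq:F},
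\[
\|v\|_{W^{1,2}}\le C\|\dist(Dw,SO(n))\|\le C\big(\|\delta_v\|+\|\sigma\|+h^2\|v\|_{W^{1,2}}\big).
\]
For small $h$ the last term can be absorbed.
\end{proof}

Next we study the linear problem for a fixed frame. We have $\frac12\cL_vG=\sym Dv+\cO(h^2(|v|+|Dv|))$. By Korn's inequality, $\|\frac12\cL_vG-\sigma\|$ therefore has a unique minimizer $v_*\in\cV$. Write
\[
\tau:=\tfrac12\cL_{v_*}G-\sigma,\qquad \mu:=\|\tau\|,\qquad T:=\|\tau\|_{C^3(B)}\ge\mu .
\]

\begin{lemma}\label{le:stress}
If $\Lambda_{3n+9}<\infty$, then
\[
T^3\le Ch^2\mu^2\qquad\text{and}\qquad\|v_*\|_{C^2(B)}+\|\sigma\|_{C^1(B)}\le CT .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Interpolation.} The Euler--Lagrange equation is a traction problem, with a Lagrange multiplier in $\cK$ of size $\cO(\|\sigma\|)$ as an additional body force. Its coefficients are uniformly smooth. Its bilinear form is uniformly coercive on $W^{1,2}$ up to a multiple of the $L^2$ norm. By elliptic regularity up to the boundary \cite[Ch.~4]{McL}, $v_*$ is smooth and
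\[
\|\tau\|_{W^{3n+9,2}}\le C\|\sigma\|_{W^{3n+9,2}}\le Ch^2 .
\]
The Sobolev embedding and interpolation give $T\le C\|\tau\|_{W^{n+3,2}}\le C\mu^{2/3}h^{2/3}$.

\emph{Step 2: Radial integration.} Let $X:=x\cdot\nabla$ and $\varphi:=x\cdot v_*$. From $G(x)x=x$ one computes $(\cL_{v_*}G)x=\nabla\varphi+G(X-1)v_*$. By \eqref{eq:gauss} we get the first of the following equations. Its scalar product with $x$ gives the second:
\begin{equation}\label{eq:radial}
\nabla\varphi+G(X-1)v_*=2\tau x,\qquad (X-1)\varphi=x\cdot\tau x .
\end{equation}
Every smooth function $\psi$ satisfies $D^2(X-1)\psi=(X+1)D^2\psi$, and hence
\[
D^2\psi(x)=\int_0^1\big[D^2(X-1)\psi\big](tx)\,dt .
\]
Applied to $\varphi$, this gives $\|D^2\varphi\|_{C^1}\le CT$. Since $\nabla\varphi(0)=v_*(0)$, we get $\|\nabla\varphi-v_*(0)\|_{C^2}\le CT$. We now apply the same identity to $v_*$ and use \eqref{eq:radial} and \eqref{eq:Gbounds}. This gives
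\[
\|D^2v_*\|_{L^\infty}\le C\big(T+h^2|v_*(0)|\big).
\]
Moreover $\sym Dv_*(0)=\tau(0)$. Thus $v_*$ differs from an element of $\cK$ by at most $C(T+h^2|v_*(0)|)$ in $C^2$. As $v_*$ is orthogonal to $\cK$, the same bound holds for $\|v_*\|_{C^2}$. Absorbing the last term and using $\sigma=\frac12\cL_{v_*}G-\tau$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Upper bound: fix $z$ and use the map $u_{z,v_*}$. Lemma~\ref{le:stress} and $\mu\le T$ imply $T^2\le Ch^2\mu$ and $T\le Ch^2$. By \eqref{eq:curved},
\[
\sqrt{\cE(h)}\le(1+Ch^2)\mu+CT^2\le(1+Ch^2)\mu .
\]
Now take the infimum over $z$.

Lower bound: let $\eps>\sqrt{\cE(h)}$ and take $z,v,Z$ from Proposition~\ref{pr:normal}. It suffices to show that $\mu\le(1+Ch^2)\eps$ for this frame. We may assume that $\eps<\mu$. Then $|Z|\le CT^2$, and $\|v\|_{W^{1,2}}\le CT$ by \eqref{eq:rigid} and Lemma~\ref{le:stress}. Since $v-v_*\in\cV$, the minimality of $v_*$ gives
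\[
\mu^2=\fint_B\tau:\big(\tfrac12\cL_vG-\sigma\big)\,dx .
\]
On $Z$ the integrand is bounded by $CT$. Outside $Z$ we use \eqref{eq:curved} and \eqref{eq:Z}. This yields
\[
\mu^2\le(1+Ch^2)\mu\eps+CT\big(|Z|+\|v\|_{W^{1,2}}^2+\|\sigma\|_{C^1}^2\big)\le(1+Ch^2)\mu\eps+CT^3 .
\]
The assertion follows from $T^3\le Ch^2\mu^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
For a frame $z$ let $S:=\sum_{j\le k}h^{j+2}\cB_j(z)$, and let $f\in\cV$ be the minimizer in \eqref{eq:seminorm}. In this proof we write $\tau:=\sym Df-S$ and $\mu:=\|\tau\|=\sn S\le Ch^2$. By Lemmas~\ref{le:poly} and~\ref{le:jets},
\[
\|f\|_{C^1}+\|\tau\|_{L^\infty}+\|S\|_{L^\infty}\le C\mu,\qquad \|\sigma-S\|_{L^\infty}\le C(h^2\mu+h^{k+3}).
\]
Upper bound: \eqref{eq:flat} with $v=f$ gives $\sqrt{\cE(h)}\le(1+Ch^2)\mu+Ch^{k+3}$ for every $z$.

Lower bound: let $\eps>\sqrt{\cE(h)}$ and take $z,v,Z$ from Proposition~\ref{pr:normal}. We claim that $(1-Ch^2)\mu\le\eps+Ch^{k+3}$. We may assume that $\eps+h^{k+3}<\mu$. Then $|Z|\le C\mu^2$ and $\|v\|_{W^{1,2}}\le C\mu$. Splitting the integral as before and using \eqref{eq:flat}, we get
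\[
\mu^2=\fint_B\tau:(\sym Dv-S)\,dx\le(1+Ch^2)\mu\eps+C\mu\big(\mu^2+h^2\mu+h^{k+3}\big).
\]
This proves the claim, because $\eps<\mu\le Ch^2$. Finally, $\cD_k(h)\le\mu$.
\end{proof}

\section{Convergence of the rescaled energy}\label{se:energy}

\begin{proof}[Proof of Theorem~\ref{th:scaling}(i)--(iii)]
(i) Let $m<\infty$. By Lemmas~\ref{le:poly} and~\ref{le:jets},
\[
\cD_m(h)\ge c\inf_z\sum_{j\le m}h^{j+2}\|\cB_j(z)\|\ge c\,h^{m+2}\inf_z\sum_{j\le m}|\cA_j(z)| ,
\]
and the last infimum is positive. On the other hand, for each $h$ there is a frame with $\sum_{j<m}|\cA_j(z)|\le h^m$. Hence $\cD_m(h)\le Ch^{m+2}$. Theorem~\ref{th:main}(ii) now gives $\sqrt{\cE(h)}=\cD_m(h)+\cO(h^{m+3})$, which proves the two-sided bound and \eqref{eq:leading}. If $m=\infty$, the same choice of frames gives $\cD_k(h)\le C_kh^{k+2}$ for every $k$.

(ii) The field $\cB_0$ is even and $\cB_1$ is odd. Therefore
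\[
\cD_1(h)^2=\inf_z\big(h^4\sn{\cB_0(z)}^2+h^6\sn{\cB_1(z)}^2\big).
\]
Together with $\sqrt{\cE(h)}=\cD_1(h)+\cO(h^4)$, this settles the case $m=0$. If $m=1$, then $h^{-6}\cD_1(h)^2$ is bounded and increases as $h\downarrow0$, so it converges. If $\cF$ is compact, minimizing frames accumulate only in $\{\cA_0=0\}$, and this identifies the limit.

(iii) The map $(\cB_0,\dots,\cB_m)$ is analytic on the compact analytic manifold $\cF$. Its image is a compact subanalytic set. Hence $\cD_m^2$ is a continuous subanalytic function on $[0,1]$. Such a function has a convergent Puiseux expansion at $0$, see \cite{BM}. By (i) the leading exponent is $2m+4$, so the limit exists.
\end{proof}

For part (iv) we need to know how terms of different degrees interact. Let $E:=e_2\otimes e_2$.

\begin{lemma}\label{le:gram}
The numbers $\gamma_{ij}:=\fint_B\Pi(x_1^iE):\Pi(x_1^jE)\,dx$ are nonnegative. They are positive if $i,j\ge2$ and $i-j$ is even.
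\end{lemma}

\begin{proof}
Let $C_d$ be the Gegenbauer polynomials for the weight $(1-t^2)^{(n-1)/2}$. The function $C_d(x_1)$ is orthogonal in $L^2(B)$ to all polynomials of degree below $d$. This well-known fact follows by integrating first over the slices $x_1=t$. By Lemma~\ref{le:poly}, $\Pi$ does not increase the degree. Hence the fields $\Pi(C_d(x_1)E)$ are mutually orthogonal. They are nonzero for $d\ge2$, because $\inc(C_d(x_1)E)=C_d''(x_1)$. It remains to recall the classical expansion
\[
t^i=\frac{i!}{2^i}\sum_{0\le2l\le i}\frac{(\frac n2+i-2l)\,\Gamma(\frac n2)}{l!\;\Gamma(\frac n2+i+1-l)}\,C_{i-2l}(t),
\]
whose coefficients are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scaling}(iv)]
Let $\omega:=\sn{x_1^{m+2}E}$. By Lemma~\ref{le:gram} we can fix $c>0$ with
\begin{equation}\label{eq:gain}
\sn{(x_1^{m+2}-cx_1^m)E}<\omega .
\end{equation}
In contrast, for all $a,b'\in\R$ and $b\ge0$,
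\begin{equation}\label{eq:nogain}
\sn{P_{a,b,b'}E}\ge\omega,\qquad\text{where }P_{a,b,b'}:=(x_1+a)^{m+2}+(b+b'x_2)(x_1+a)^m .
\end{equation}
To see this, discard the part which is odd in $x_2$, and the part whose parity in $x_1$ differs from that of $m$. By reflection invariance this does not increase the seminorm. What remains is $x_1^{m+2}$ plus lower powers of $x_1$ with nonnegative coefficients, and Lemma~\ref{le:gram} applies. We now construct a target in which $b<0$ is available at some scales but not at others.

\emph{Step 1: An auxiliary function.} Let $\phi_0\ge0$ be a small smooth function on $\R/2\pi\mathbb Z$ which vanishes exactly at $0$ and at the points $t_i=2^{-i}$, $i\ge1$. We require that $\phi_0=c_i(t-t_i)^2$ near $t_i$, with $c_i>0$. Take cut-off functions $\zeta_i$ with disjoint supports in these neighbourhoods and with $\zeta_i=1$ near $t_i$. Set
\[
\phi:=\phi_0-\sum_i\eta_i\zeta_i .
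\]
If the numbers $\eta_i>0$ are small enough, then $\phi$ is smooth and vanishes to infinite order at $0$. Moreover, $\{\phi\le0\}$ consists of $0$ and intervals $J_i\ni t_i$ on which $\phi=c_i(t-t_i)^2-\eta_i$. In particular $\delta_i:=\min_{J_i}(|\phi|+|\phi'|)>0$.

We choose the $\eta_i$ inductively. Given $\eta_1,\dots,\eta_i$, put $h_i':=\min(1,\delta_1,\dots,\delta_i)/i$, and require $\eta_j\le(h_i')^2/i$ for all $j>i$. Then, for every constant $C$ and all $i>C$,
\begin{equation}\label{eq:badscale}
|\phi(t)|+|\phi'(t)|\le Ch_i'\quad\Longrightarrow\quad\phi(t)\ge-(h_i')^2/i .
\end{equation}

\emph{Step 2: The target.} Choose $s_0>0$ and a smooth function $\psi$ on $\R/2\pi\mathbb Z$ with $|\psi|\le\frac14$ and $\psi(s)=s^{m+2}$ for $|s|\le2s_0$. After a generic perturbation away from this interval, all zeros of $\psi''$ other than $0$ are simple. Let $\chi$ be a cut-off function supported in $\{|s|<2s_0\}$, with $\chi=1$ for $|s|\le s_0$. Let $\Sigma$ be the two-torus with metric
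\[
ds^2+\Psi^2dt^2,\qquad \Psi(s,t):=1+\psi(s)+\phi(t)\chi(s)s^m .
\]
Let $\tM$ be the product of $\Sigma$ with a flat $(n-2)$-torus. We take $\phi$ so small that $\Psi>0$ everywhere and $\Psi_{ss}\ne0$ for $s_0\le|s|\le2s_0$.

The Gauss curvature of $\Sigma$ is $\tilde K=-\Psi_{ss}/\Psi$. Suppose that it vanishes to order at least $m$ at $(s,t)$. Since $m\ge2$, we have $|s|<s_0$. From $\partial_s^{m+1}\Psi=0$ we get $s=0$. From $\partial_s^m\Psi=\partial_t\partial_s^m\Psi=0$ we then get $\phi(t)=\phi'(t)=0$, so $t=0$. At $(0,0)$ the order of vanishing is exactly $m$. Hence the order of contact with $\R^n$ is $m$.

\emph{Step 3: Blow-up.} Since $\M$ is flat, the seminorm in \eqref{eq:leading} depends only on the base point $(s,t)\in\Sigma$. We may therefore use frames which begin with $(\partial_s,\Psi^{-1}\partial_t)$. By \eqref{eq:planar}, the field $\sum_{j\le m}h^{j-m}\cB_j$ is planar, and its image under $\inc$ is the Taylor polynomial of degree $m$ of
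\[
k_h(x):=h^{-m}\tilde K(\exp_{(s,t)}hx).
\]
The Taylor remainder is $\cO(h)$ on bounded sets.

Consider a sequence $h\to0$ and points $(s,t)$ for which the seminorm stays bounded. By Lemma~\ref{le:poly}, a subsequence of $k_h$ converges locally uniformly to a polynomial. By Step 2 we have $(s,t)\to(0,0)$. Since $\Psi(0,0)=1$, the functions $-k_h$ converge locally uniformly if and only if
\[
h^{-m}\Psi_{ss}(s+hx_1,t+hx_2)=\partial_1^2\Big[\big(x_1+\tfrac sh\big)^{m+2}+\frac{\phi(t+hx_2)}{h^2}\big(x_1+\tfrac sh\big)^m\Big]
\]
do, and the limits agree. As $\phi''(0)=0$, the limit is $\partial_1^2P_{a,b,b'}=\inc(P_{a,b,b'}E)$, where
\[
a=\lim s/h,\qquad b=\lim\phi(t)/h^2,\qquad b'=\lim\phi'(t)/h .
\]
So the seminorm converges to $\sn{P_{a,b,b'}E}$.

Along $h=h_i'$ we always have $b\ge0$, by \eqref{eq:badscale}. By \eqref{eq:nogain}, the lower limit of $h^{-2m-4}\cE(h)$ along this sequence is at least $\omega^2$. Along $h_i:=(\eta_i/c)^{1/2}$, the points $(0,t_i)$ give $(a,b,b')=(0,-c,0)$. By \eqref{eq:gain}, the upper limit along this sequence is less than $\omega^2$.
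\end{proof}

\section{Explicit constants}\label{se:constants}

Write $A_{ijkl}=\langle\cA_0(e_i,e_j,e_l),e_k\rangle$, and define $A_{ijkl;a}$ from $\cA_1$ in the same way. We sum over repeated indices. Let $\Ric_{jl}=A_{ijil}$, $s=\Ric_{jj}$, $\Ric_{jl;a}=A_{ijil;a}$ and $\xi_a=\Ric_{jj;a}$. Put
\[
\nu:=\frac2{(n-1)(n+2)},\qquad N_0:=(n+2)(n+4),\qquad N_1:=(n+6)N_0 .
\]
By the contracted Bianchi identity,
\[
\Ric_{jl;a}=P_{jla}+H_{jla}+\frac\nu4\big(2n\,\delta_{jl}\xi_a+(n-2)(\delta_{ja}\xi_l+\delta_{la}\xi_j)\big),
\]
where $P$ and $H$ are trace-free, $P$ is totally symmetric, and the total symmetrization of $H$ vanishes.

\begin{proposition}\label{pr:constants}
Formula \eqref{eq:explicit0} holds, and
\[
\sn{\cB_1}^2=\frac1{48N_1}\Big(|\cA_1|^2-\frac{4\,|P|^2}{n+10}-\frac{16\,|H|^2}{n+4}-\frac{2\nu(n+1)}{n+4}\,|\xi|^2\Big).
\]
\end{proposition}

\begin{proof}
We have $\cB_0=-\frac16S^0$ and $\cB_1=-\frac1{12}S^1$, where $S^0_{ik}=A_{ijkl}x_jx_l$ and $S^1_{ik}=A_{ijkl;a}x_jx_lx_a$. For either field $S$, the minimizer $f$ solves
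\begin{equation}\label{eq:traction}
-\Div\sym Df=b:=-\Div S\ \text{ in }B,\qquad(\sym Df)x=0\ \text{ on }\partial B,
\end{equation}
and $\sn S^2=\|S\|^2-\fint_Bf\cdot b\,dx$.

Let $U$ be the coefficient tensor of $S$, symmetrized in the indices which are contracted with $x$. The moments of the ball give
\[
N_0\|S^0\|^2=2|U|^2+|\tr U|^2,\qquad N_1\|S^1\|^2=6|U|^2+9|\tr U|^2,
\]
where the trace is over two of these indices. In the two cases $|U|^2=\frac34|\cA_0|^2$ and $|U|^2=\frac12|\cA_1|^2$. Indeed, the tensors with the symmetries of $\mathcal R$, or of $\nabla\mathcal R$, form an irreducible $GL(n)$-module. Symmetrization and its adjoint are equivariant, so the ratio is constant by Schur's lemma. It can be read off from $S^0=x^\perp\otimes x^\perp$ and $S^1=x_1\,x^\perp\otimes x^\perp$.

For $S^0$ we have $\tr U=\Ric$ and $b=\Ric x$. For $S^1$, the Bianchi identity $A_{ijkl;k}=\Ric_{jl;i}-\Ric_{il;j}$ gives
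\[
3(\tr U)_{ika}=3\Ric_{ik;a}-\Ric_{ia;k}-\Ric_{ka;i},\qquad b_i=(2\Ric_{ij;l}-\Ric_{jl;i})x_jx_l .
\]
Therefore
\[
N_0\|S^0\|^2=\tfrac32|\cA_0|^2+|\Ric|^2,\qquad N_1\|S^1\|^2=3|\cA_1|^2+|P|^2+16|H|^2+2\nu(n+1)|\xi|^2 .
\]
The field $b$ is the sum of the first two entries of the following table for $S^0$, and of the last three for $S^1$. Here $r=|x|$ and $\Ric^\circ=\Ric-\frac sn\Id$. Differentiation shows that the listed $f$ solve \eqref{eq:traction}.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c}
j&b&f&N_j\fint_Bf\cdot b\\ \hline
0&\frac sn\,x&\frac{3-r^2}{2(n+2)}\,b&\frac{n+5}{n(n+2)}\,s^2\\
0&\Ric^\circ x&\frac{(3-2r^2)b+(x\cdot b)x}{n+4}&\frac{n+10}{n+4}\,|\Ric^\circ|^2\\
1&P(x,x,\cdot)&\frac{(6-5r^2)b+2(x\cdot b)x}{2(n+10)}&\frac{n+22}{n+10}\,|P|^2\\
1&-2H(x,x,\cdot)&\frac{3-r^2}{n+4}\,b&\frac{16(n+7)}{n+4}\,|H|^2\\
1&\nu\,(n(\xi\cdot x)x-r^2\xi)&f_\xi&\frac{2\nu(n+1)(n+7)}{n+4}\,|\xi|^2
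\end{array}
\]
In the last row,
\[
f_\xi=\frac{\nu}{8(n+4)}\Big[\big((n+7)r^4-6(n+3)r^2\big)\xi+4(n+1)(3-r^2)(\xi\cdot x)x\Big].
\]
The rows belong to inequivalent irreducible representations of $O(n)$, so there are no mixed terms. Subtracting the last column from $N_j\|S^j\|^2$ gives both formulae.
\end{proof}

For surfaces we can go one order further, and here the motion of the optimal frame becomes visible. We use the notation of \eqref{eq:planar}.

\begin{corollary}\label{co:surfaces}
If $n=2$, then
\[
\cD_2(h)^2=\inf_{z\in\cF}\Big[\frac{h^4}{192}\Big(\kappa_0+\frac{h^2}{16}\tr\kappa_2\Big)^2+\frac{h^6}{4608}|\kappa_1|^2+\frac{h^8}{737280}\big(4|\kappa_2|^2-(\tr\kappa_2)^2\big)\Big].
\]
If in addition $\tM$ is compact, $m=2$, and $0$ is a regular value of $(\kappa_0,\kappa_1):\cF\to\R^3$, then
\[
\lim_{h\to0}\frac{\cE(h)}{h^8}=\min_{\kappa_0(z)=0,\ \kappa_1(z)=0}\frac{4|\kappa_2|^2-(\tr\kappa_2)^2}{737280}.
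\]
\end{corollary}

\begin{proof}
Let $k=\inc S$, and let $\chi$ solve $\Delta^2\chi=k$ in $B$ with $\chi=|\nabla\chi|=0$ on $\partial B$. The Airy stress $\operatorname{cof}D^2\chi$ is orthogonal to all symmetric gradients and has the same $\inc$ as $S$. Hence $\sn S^2=\|D^2\chi\|^2=\fint_Bk\chi\,dx$.

If $k$ is harmonic and homogeneous of degree $l$, then $\chi=(1-r^2)^2k/(32(l+1)(l+2))$. If $k=r^2-\frac13$, then $\chi=-(1-r^2)^3/576$. Consequently $1$, $x_1$, $x_1^2-x_2^2$ and $r^2-\frac14$ are orthogonal for this quadratic form. Their squared norms are $\frac1{192}$, $\frac1{4608}$, $\frac1{23040}$ and $\frac1{46080}$. The formula for $\cD_2$ follows from \eqref{eq:planar} and rotation invariance.

In the second assertion, minimizing frames accumulate only where $(\kappa_0,\kappa_1)=0$. This gives the lower bound. Near any such frame, the implicit function theorem provides frames with $\kappa_0=-\frac{h^2}{16}\tr\kappa_2$ and $\kappa_1=0$. This gives the upper bound.
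\end{proof}

Keeping the frame fixed would give $\sn{\cB_2}^2$ instead, which is larger by $(\tr\kappa_2)^2/49152$.

\section{Noncompact targets}\label{se:noncompact}

By Theorem~\ref{th:main}(ii), the formula
\begin{equation}\label{eq:h4}
\lim_{h\to0}h^{-4}\cE(h)=\inf_{z\in\cF}\,\sn{\cB_0(z)}^2
\end{equation}
holds for every complete target with $\Lambda_1<\infty$. We show that it can fail without a condition on the variation of the curvature, or without the restriction to admissible maps. The second example is related to the fact that bounded maps need not be dense in Sobolev spaces with complete targets \cite{BPV}.

\begin{proposition}\label{pr:examples}
Let $\M=\R^n$.
\begin{enumerate}[(i)]
\item If $n\ge3$, there is a complete target with $\Lambda_0<\infty$ for which $\cE(h)=0$ for all $h$, although the right hand side of \eqref{eq:h4} is positive.
\item If $n\ge4$, there is a complete target of constant curvature $-1$ for which
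\[
\limsup_{h\to0}\,h^{-4}\inf_{W^{1,2}(B_h(p);\tM)}E_h<\inf_{z\in\cF}\,\sn{\cB_0(z)}^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\psi(t)=L(t+t^3)$ with $L$ large. On $\R\times\R^2$ take the metric $dt^2+\Gamma(t)$, where
\[
\Gamma=\Id+\frac{N}{(\psi')^2},\qquad N=\begin{pmatrix}\cos\psi&\sin\psi\\ \sin\psi&-\cos\psi\end{pmatrix},
\]
and form the product with $\R^{n-3}$. Then $\Gamma-\Id$, $\Gamma'$ and $\Gamma''+N$ are $\cO(1/L)$. Hence the curvature is bounded, and $\tR(\partial_t,\cdot,\partial_t)=-\frac12N+\cO(1/L)$ on $\R^2$. So $\inf_z|\cA_0(z)|>0$. But $\Gamma(t)\to\Id$ as $t\to\infty$, and so the energy of translates of the identity map tends to zero.

(ii) We insert a disclination whose core is sent to infinity in a cusp. Write
\[
\mathbb H^n=\{(\zeta,y,t)\in\mathbb C\times\R^{n-3}\times(0,\infty)\}
\]
with the upper half-space metric. Let $\tM$ be the quotient by the group generated by $\gamma(\zeta,y,t)=(e^{i\vartheta}\zeta,y+y_0,t)$, where $|y_0|=1$ and $\vartheta/2\pi$ is irrational.

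The numbers $\alpha$ with $e^{2\pi i\alpha}=e^{ik\vartheta}$ for some integer $k\ge1$ are dense in $\R$. For such $\alpha$, for $\eta>0$ and for $0<r<1$, put
\[
U_\eta(re^{i\theta},y,t):=\frac k\eta\Big(re^{i(1+\alpha)\theta},\ y+\frac{\eta\theta}{2\pi}y_0,\ t\,l_\eta(r)\Big),\qquad l_\eta(r):=1+\eta\log\frac1r .
\]
Increasing $\theta$ by $2\pi$ amounts to applying $\gamma^k$. Hence $U_\eta$ is a smooth map into $\tM$ away from the axis $\{r=0\}$. Near $o:=(0,0,1)$, its differential in orthonormal cylindrical frames is
\[
l_\eta^{-1}\operatorname{diag}(1,1+\alpha,1,\dots,1,l_\eta)+\cO\Big(\frac{\eta}{r\,l_\eta}\Big),
\qquad\text{and}\qquad\int_0^1\frac{\eta^2}{r^2l_\eta^2}\,r\,dr=\eta .
\]
The axis has codimension two, and the distance of $U_\eta$ from a fixed point grows only like $\log l_\eta$. Thus $U_\eta\in W^{1,2}$ near $o$. As $\eta\to0$, the matrix above converges in $L^2$ to $\Id+\alpha\,e_\theta\otimes e_\theta$.

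The field $\cB_0$ does not depend on the frame. Let $f$ be its polynomial minimizer and let $\tau:=\sym Df-\cB_0$. Compose $U_\eta$ with the embedding $hx\mapsto\exp_o(h(x+h^2f(x)))$ of $B_h(0)$ into $\mathbb H^n$. Given $a\in\R$, choose $\alpha=\alpha_h$ with $\alpha_h/h^2\to a$. Let first $\eta\to0$ and then $h\to0$. By \eqref{eq:F} and dominated convergence,
\[
\limsup_{h\to0}h^{-4}\inf_{W^{1,2}}E_h\le\|\tau+a\,e_\theta\otimes e_\theta\|^2=\sn{\cB_0}^2+2a\fint_B\tau_{\theta\theta}\,dx+a^2 ,
\]
where now $e_\theta=x^\perp/|x^\perp|$. It remains to show that the integral is not zero.

By the first row of the table in Section~\ref{se:constants}, $\tau=\beta_1(|x|)\Id+\beta_2\,x\otimes x$ with a constant $\beta_2$. If $\beta_2$ were zero, then $\Div\tau=0$ in $B$ and $\tau x=0$ on $\partial B$ would force $\tau=0$. This is impossible by Lemma~\ref{le:poly}. Since $\tau$ is orthogonal to constant matrices, $\fint_B(\tau_{rr}+\tau_{\theta\theta})\,dx=0$. Finally, $\tau_{rr}-\tau_{\theta\theta}=\beta_2(x_1^2+x_2^2)$. Hence $\fint_B\tau_{\theta\theta}\,dx=-\beta_2/(n+2)\ne0$.
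\end{proof}

\end{document}
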